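# TOPOLOGICAL QUANTUM FIELD THEORIES WITH CORNERS FROM SURFACES OF GENUS TWO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gelca constructed a topological quantum field theory with corners underlying the smooth theory of the Kauffman bracket. We show that such a construction needs no algebraic input, and only surfaces of genus at most two. Over an algebraically closed field of any characteristic, a smooth theory that is defined in genus at most two and assigns a line to the sphere extends to a ℤ/2-graded theory with corners if and only if its torus algebra is semisimple. This condition is automatic once the theory is defined in all genera below $n^2$, where $n$ is the dimension of the torus algebra.

## 1. INTRODUCTION

A smooth topological quantum field theory (TQFT), in the sense of Atiyah [A], allows 3-manifolds to be glued along closed surfaces. Examples were obtained from quantum groups in [RT], and from the Kauffman bracket in [L] and [BHMV]. Walker [Wa] introduced the richer notion of a TQFT with corners, in which one may also glue along surfaces with boundary. Gelca [G] proved that such a theory underlies the smooth theory of Lickorish, by writing basic data in terms of Jones-Wenzl idempotents and checking the Moore-Seiberg equations.

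Theories with corners are now known for all modular categories and for several generalizations of them [T], [KL], [DR]. In their 2-categorical form they are classified by modular categories [BDSV], [Li], and they can be extended down to points [FST]. Etingof and Penneys [EP] completed the proof that modular functors come from modular categories. All these results start from a category, or from a structure that already lives on surfaces with boundary. In [DGP] a method is outlined for recovering the category from a smooth theory known to have one. Whether a smooth theory by itself has corners is stated as an open question by Juhász [J].

Here we start from less than a smooth TQFT. We take a theory $V$ over an algebraically closed field, with $\dim V(S^2)=1$, that is defined only on surfaces of genus at most $g$. The space of the torus is a commutative algebra $\mathcal A$. We prove two statements.

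- If $g\geq 2$, then $V$ extends to a TQFT with corners, defined in all genera, if and only if $\mathcal A$ is semisimple (Theorem 4.1).
- If $g\geq(\dim\mathcal A)^2-1$, then $\mathcal A$ is semisimple (Theorem 3.1).

In particular, every smooth TQFT with $\dim V(S^2)=1$ has corners, in every characteristic. We also give an exact criterion in genus one over $\mathbb C$, and a version over rings.

Our theories with corners take values in ℤ/2-graded spaces. The grading is trivial in characteristic 2, and for the Kauffman bracket, where we recover the theorem of [G]. We do not know whether it can always be made trivial. Nor do we know whether semisimplicity is automatic already in genus two.

The construction uses the universal construction of [BHMV], whose colored splitting theorem is the model for our gluing formula. It also uses the Goldman element from the theory of Azumaya algebras [KO]. The proof of semisimplicity is suggested by the formula for Frobenius-Schur indicators of Bantay [B] and Ng-Schauenburg [NS]. Unlike the method of [EP], it needs no bound on the growth of dimensions. This matters in characteristic $p$, where invariants of closed manifolds give dimensions only modulo $p$.

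Section 2 contains the definitions. In Section 3 we study the torus algebra, and in Section 4 we construct the corners. Section 5 gives consequences and extensions.

## 2. FACTS ABOUT SMOOTH THEORIES AND THEORIES WITH CORNERS

Throughout, $k$ is an algebraically closed field and manifolds are compact and oriented. We write $\Sigma_j$ for the closed surface of genus $j$.

**Definition.** An *e-surface* is a closed surface with a Lagrangian subspace in the rational first homology of each component. An *e-cobordism* is a cobordism between e-surfaces together with an integer, its *weight*.

Under gluing, weights are added and corrected by Wall's index of three Lagrangians: that of the gluing surface, and those induced by the two pieces. This gives a symmetric monoidal category $\mathrm{Cob}$, in which $-\Sigma$ is dual to $\Sigma$ (see [Wa] and [T, Ch. IV]). The correction vanishes if two of the Lagrangians coincide. It also vanishes if all three are preserved by a map that reverses the intersection form.

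**Definition.** For $1\leq g\leq\infty$, let $\mathrm{Cob}_g$ be the full subcategory of e-surfaces whose components have genus at most $g$. A *smooth theory of genus $g$* is a symmetric monoidal functor $V$ from $\mathrm{Cob}_g$ to $k$-vector spaces. It is *simple* if $\dim V(S^2)=1$.

The case $g=\infty$ is that of a smooth TQFT. We write $Z(M)$ for the map, vector or number assigned to $M$. By duality, the spaces $V(\Sigma)$ are finite dimensional, and gluing the two ends of a cobordism gives the trace. Raising the weight by one multiplies $Z$ by a constant $C\in k^\times$. We write $\doteq$ for equality up to a power of $C$.

As in [BHMV] and [T], we describe surfaces with boundary by capping their boundary circles with marked disks.

**Definition.** Let $\mathcal L$ be a finite set of labels. A *marked surface* is an e-surface with finitely many framed points, each carrying a label and a sign. A *marked cobordism* is an e-cobordism containing a framed oriented tangle with labeled components. The tangle ends at the marks, and the signs are its intersection signs with the surfaces. These form a symmetric monoidal category with duals, denoted $\mathrm{Cob}(\mathcal L)$.

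Let $\gamma$ be a parametrized simple closed curve on a marked surface $\Sigma$, away from the marks. Cut along $\gamma$ and cap the two sides with disks marked $a^+$ and $a^-$. Call the result $\Sigma(a)$, and give it any Lagrangian independent of $a$. Attaching a 1-handle at the two disks gives a cobordism
$$i_a:\Sigma(a)\to\Sigma .$$
Its tangle is vertical over the old marks, and joins the new ones through the core of the handle with the product framing. Let $p_a:\Sigma\to\Sigma(a)$ be its mirror image. Both have weight zero.

**Definition.** A *TQFT with corners* consists of a finite set $\mathcal L$ with an element $0$, a function $S:\mathcal L\to k^\times$, and a symmetric monoidal functor $W$ from $\mathrm{Cob}(\mathcal L)$ to super vector spaces, subject to the following axioms.

(2.1) (gluing) For all $\Sigma$ and $\gamma$,
$$W(p_b)W(i_a)=\delta_{ab}S(a)^{-1}\mathrm{id},\qquad \sum_aS(a)W(i_a)W(p_a)=\mathrm{id}.$$

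(2.2) (disk) $\dim W(S^2;a^+)=\delta_{a0}$.

(2.3) (annulus) $\dim W(S^2;a^+,b^-)=\delta_{ab}$.

Here $\dim$ is the total dimension. We call $W$ *ungraded* if all its spaces are even. A smooth theory $V$ of genus $g$ *admits corners* if it is isomorphic to the restriction of some $W$ to $\mathrm{Cob}_g$.

These are Walker's axioms, with signs on the marks because labels need not be self-dual. Axiom (2.1) says that the maps $W(p_a)$ identify $W(\Sigma)$ with $\bigoplus_aW(\Sigma(a))$, and that the pairing is the sum of the pairings weighted by $S(a)$.

The rule for gluing along corners follows. Let $M'$ be obtained from $M$ by identifying disjoint subsurfaces $F$ and $-F$ of $\partial M$, and let $l$ be a labeling of $\partial F$. The $(l,l)$-component of $W(M)$ is obtained by attaching 2-handles with labeled cocores along $\partial F$ and $\partial(-F)$. This turns $F$ and $-F$ into closed marked surfaces. Gluing them merges the handles in pairs, and produces $M'$ with 2-handles attached along $\partial F$. Hence the $l$-component of $W(M')$ is the contraction of the $(l,l)$-component of $W(M)$. The mapping cylinder axiom follows in the same way.

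## 3. THE TORUS ALGEBRA

Let $V$ be a smooth theory of genus $g\geq1$. On the torus $\mathbb T=S^1\times S^1$ put $\lambda=S^1\times\{1\}$ and $\mu=\{1\}\times S^1$, and let $\mu$ span the Lagrangian.

The manifolds $F\times S^1$ of weight zero, where $F$ is a 2-dimensional cobordism, glue without corrections. Indeed, reflection of $S^1$ preserves all the Lagrangians involved. So $F\mapsto Z(F\times S^1)$ is a 2-dimensional TQFT, and
$$\mathcal A=V(\mathbb T)$$
is a commutative Frobenius algebra, the *torus algebra*. Denote its counit by $\epsilon$ and its coproduct by $\Delta$. Its unit $1$ is the vector of the solid torus in which $\lambda$ bounds.

Let $\gamma$ be an oriented simple closed curve on $\Sigma\in\mathrm{Cob}_g$, and let $x\in\mathcal A$. A neighborhood of $\gamma\times I$ in $\Sigma\times I$ has the form $(\text{square})\times\gamma$. Remove $(\text{small disk})\times\gamma$ from it and insert $x$ at the new boundary torus. This defines an operator $x(\gamma)$ on $V(\Sigma)$, up to a power of $C$. We have
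$$x(\gamma)x'(\gamma)\doteq(xx')(\gamma).$$
On $\mathbb T$, the operator $x(\mu)$ is multiplication by $x$.

Now let $B$ be a pair of pants with oriented boundary circles $c_0,c_1,c_2$. View $B\times S^1$ as a cobordism $\mathbb T\sqcup\mathbb T\to\mathbb T$ in a second way: on each boundary torus $\lambda$ is the circle factor and $\mu$ is $\pm c_i$. The torus over $c_0$ is outgoing. Denote the resulting bilinear map on $\mathcal A$ by $\star$. Let $T$ be the operator of the Dehn twist along $\mu$, and put
$$y_N=(T^N1)\star(T^{-N}1),\qquad N\geq0 .$$
Then $y_N\doteq Z(Y_N)$, where $Y_N$ is obtained from $B\times S^1$ by Dehn filling along $\lambda+Nc_1$ and $\lambda-Nc_2$. In a Reshetikhin-Turaev theory, the coordinates of $y_N$ are the $N$-th Frobenius-Schur indicators.

**Lemma 3.1.** *If $V$ is simple, then $y_0$ is a nonzero multiple of $1$.*

*Proof:* Take an arc in $B$ from $c_1$ to $c_2$. Its product with $S^1$, capped by two meridian disks, is a nonseparating sphere in $Y_0$. Cutting along it and capping with balls gives the solid torus in which $\lambda$ bounds. So $Y_0$ is the connected sum of this solid torus with $S^2\times S^1$.

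Since $Z(S^2\times S^1)=\dim V(S^2)=1$, both a ball and its complement in $S^2\times S^1$ give nonzero vectors in the line $V(S^2)$. These vectors are therefore proportional, and the claim follows. $\Box$

**Lemma 3.2.** *If $1\leq N\leq g+1$ and $x\in\mathcal A$ is nilpotent, then $\epsilon(xy_N^2)=0$.*

*Proof:* Choose $f:B\to S^1$ that is constant on $c_0$, and is a homeomorphism of degree $-1$ on $c_1$ and of degree $1$ on $c_2$. The map $(b,z)\mapsto f(b)z^N$ fibers $B\times S^1$ over the circle. Its fiber is a connected $N$-fold cover of $B$, and meets the tori over $c_1$ and $c_2$ in the filling curves. So the fibration extends to $Y_N$. The new fiber has Euler characteristic $2-N$ and has $N$ boundary circles, so it is a sphere with $N$ holes. These circles are parallel to $\mu$, and the monodromy permutes them cyclically.

The pairing $(u,v)\mapsto\epsilon(uv)$ glues two tori by the map that reverses $\lambda$ and preserves $\mu$. Glue two copies of $Y_N$ in this way. After reversing the base circle of one copy, the fibrations match. We get the mapping torus of a homeomorphism of $\Sigma_{N-1}$ that cyclically permutes $N$ disjoint oriented curves $\gamma_1,\dots,\gamma_N$. These curves sweep out the gluing torus. The torus and the fiber meet transversally, so they give the curves the same framing.

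Since $N-1\leq g$, the homeomorphism gives an operator $\rho$ on $V(\Sigma_{N-1})$, and
$$\epsilon(xy_N^2)\doteq\operatorname{Tr}\big(\rho\,x(\gamma_1)\big).$$
Up to powers of $C$, the operators $x(\gamma_i)$ commute, and conjugation by $\rho$ permutes them cyclically. If $x^j=0$, it follows that
$$\big(\rho\,x(\gamma_1)\big)^{Nj}\doteq\rho^{Nj}\prod_{i=1}^N(x^j)(\gamma_i)=0.$$
A nilpotent operator has trace zero. $\Box$

**Theorem 3.1.** *Let $V$ be a simple smooth theory of genus $g$, and let $n=\dim\mathcal A$. If $g\geq n^2-1$, then $\mathcal A$ is semisimple.*

*Proof:* Suppose that the nilradical $\mathfrak n$ of $\mathcal A$ is not zero. Its annihilator then lies in a maximal ideal $\mathfrak m$.

Let $1\leq N\leq n^2$. By Lemma 3.2, $\epsilon$ vanishes on the ideal $\mathfrak n y_N^2$. The Frobenius pairing is nondegenerate, so this ideal is zero. Hence $y_N^2\in\mathfrak m$, and so $y_N\in\mathfrak m$.

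The operator $T\otimes T^{-1}$ is invertible on a space of dimension $n^2$. By the Cayley-Hamilton theorem, the identity is a linear combination of its powers with exponents $1,\dots,n^2$. Applying this to $1\otimes1$ and then applying $\star$, we see that $y_0$ is a linear combination of $y_1,\dots,y_{n^2}$. Thus $y_0\in\mathfrak m$, which contradicts Lemma 3.1. $\Box$

## 4. THE CONSTRUCTION OF CORNERS

Until Theorem 4.1, $V$ is a simple smooth theory of genus $g\geq1$ with semisimple torus algebra.

Let $\mathcal L$ index the primitive idempotents $e_a$ of $\mathcal A$. Choose square roots $S(a)$ of the nonzero numbers $\epsilon(e_a)$, and put $\beta_a=e_a/S(a)$. Then $\epsilon(\beta_a\beta_b)=\delta_{ab}$, and
$$\beta_a\beta_b=\delta_{ab}S(a)^{-1}\beta_a,\qquad \Delta\beta_a=S(a)^{-1}\beta_a\otimes\beta_a,\qquad 1=\sum_aS(a)\beta_a. \tag{4.1}$$

We first extend $Z$ to cobordisms of $\mathrm{Cob}_g$ that contain a labeled framed oriented link. Remove a tubular neighborhood of each component and identify its boundary with $\mathbb T$, so that $\lambda$ is the oriented framing curve and $\mu$ is a meridian. Give the exterior the weight for which refilling by solid tori of weight zero returns the original cobordism. Then insert $\beta_a$ at the torus of each component labeled $a$. This is compatible with gluing, because the order of gluings of e-cobordisms does not matter. In effect we take Proposition 5.2 of [G] as a definition.

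A *decorated cobordism* is a marked cobordism that may have additional unmarked incoming boundary components of genus at most $g$, called *holes*. Each hole carries a vector of its state space. If the holes are the only boundary, the tangle is a link, and the rule above gives a number $Z$.

Call a linear combination $u$ of decorated cobordisms $\Sigma\to\Sigma'$ *negligible* if $Z$ vanishes on the closure of $vu$ for every decorated cobordism $v:\Sigma'\to\Sigma$. Negligible combinations are stable under gluing and disjoint union with arbitrary decorated cobordisms. Divide by them, and then adjoin direct sums and images of idempotents.

We obtain a $k$-linear symmetric monoidal category $\mathcal K$ with duals. Marked surfaces of every genus are among its objects. Its unit $\mathbf 1$ is the empty surface, and $\operatorname{End}(\mathbf 1)=k$ because $Z$ is multiplicative. The categorical trace is $Z$ of the closure. By construction,
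$$\text{for every nonzero }u:X\to Y\text{ there is }v:Y\to X\text{ with }\operatorname{tr}(vu)\neq0. \tag{4.2}$$

**Lemma 4.1.** *In $\mathcal K$ we have $p_bi_a=\delta_{ab}S(a)^{-1}\mathrm{id}$.*

*Proof:* In $p_bi_a$ the two handles $I\times D^2$ are glued along $I\times S^1$. They form a copy of $I\times S^2$ containing two strands. Labels aside, $p_bi_a$ is therefore obtained from the identity cylinder as follows. Remove balls around the midpoints of the two strands over the new marks, and join the resulting spheres by $I\times S^2$, reconnecting the strands. This is the effect of attaching a 4-dimensional handle $(\text{band})\times D^2$.

Let $v:\Sigma(b)\to\Sigma(a)$ be a decorated cobordism, and let $(M',L')$ be the closure of $vp_bi_a$. Let $(M,L)$ be the closure of $v$, formed without regard to labels. The band changes a sublink $J\subset L$ into a sublink $J'\subset L'$. One of them has one component and the other has two. The union of $J\times I$ with the band is a pair of pants $F$, which we view as going from $J'$ to $J$.

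From the boundary of $F\times D^2$ we see that $M'$ is obtained from $M$ by replacing $J\times D^2$ with
$$(F\times S^1)\cup(J'\times D^2),$$
framings included. So the exterior of $L'$ is the exterior of $L$ with $F\times S^1$ attached.

This is true with weights as well. The two halves of $p_bi_a$ induce the same Lagrangian, so $p_bi_a$ has weight zero. It also induces the same relation on homology as the cylinder. Hence $M'$ and $M$ have equal weights. On the other hand, the displayed manifold has weight zero by reflection symmetry. Like $J\times D^2$, it induces the Lagrangian spanned by the meridians, so the replacement preserves the weight too.

If $J'$ has two components, they are labeled $a$ and $b$, and the exterior of $L$ receives the vector $\beta_a\beta_b$. If $J'$ is connected, then $a=b$, and it receives $\Delta\beta_a$. By (4.1), the result is zero when $a\neq b$, and is $S(a)^{-1}Z(M,L)$ when $a=b$. Since $v$ was arbitrary, the lemma follows. $\Box$

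**Lemma 4.2.** *In $\mathcal K$ we have $\sum_aS(a)i_ap_a=\mathrm{id}$. Hence $\Sigma\cong\bigoplus_a\Sigma(a)$.*

*Proof:* Write a neighborhood of $\gamma\times\{1/2\}$ in $\Sigma\times I$ as $D\times\gamma$, where $D$ is a disk. The cobordism $i_ap_a$ is obtained by replacing it with $\partial D\times D^2$, where $\partial D^2=\gamma$. The core of this solid torus is labeled $a$, and its framing curve is $\partial D\times\{\text{point}\}$.

By (4.1), summing with coefficients $S(a)$ inserts $1\in\mathcal A$ into the exterior. This glues in the solid torus in which $\partial D$ bounds, and so restores $\Sigma\times I$ with some weight $m$. The sum is therefore $C^m\mathrm{id}$. By Lemma 4.1 it is also an idempotent, so it is the identity. $\Box$

Call an object of $\mathcal K$ *trivial* if it is a finite direct sum of copies of $\mathbf 1$. Direct summands of trivial objects are trivial.

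**Lemma 4.3.** *For $\Sigma\in\mathrm{Cob}_g$ there is an isomorphism $V(\Sigma)\otimes\mathbf 1\cong\Sigma$ in $\mathcal K$, compatible with cobordisms and disjoint unions.*

*Proof:* A vector $w\in V(\Sigma)$ gives a morphism $[w]:\mathbf 1\to\Sigma$, namely the cylinder with $w$ inserted at its incoming end. This is linear in $w$ and compatible with disjoint unions. Functoriality of $V$ gives $M\circ[w]=[Z(M)w]$.

Let $(w_j)$ be a basis of $V(\Sigma)$. The dual basis $(w^j)$ of $V(-\Sigma)$ gives morphisms $[w^j]:\Sigma\to\mathbf 1$, with $[w^i][w_j]=\delta_{ij}$. A decorated cobordism $v:\Sigma\to\Sigma$ contains no arcs, so it defines an operator on $V(\Sigma)$. The closures of $v$ and of $v\sum_j[w_j][w^j]$ both evaluate to the trace of this operator. Thus $\sum_j[w_j][w^j]=\mathrm{id}$. $\Box$

**Lemma 4.4.** *If $P\neq0$ and $P\otimes P^*$ is trivial, then $P$ is a direct sum of copies of one invertible object.*

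*Proof:* Put $U=P\otimes P^*$ and $E=\operatorname{End}(P)=\operatorname{Hom}(\mathbf 1,U)$. Since $U$ is trivial, $E$ is finite dimensional and the map
$$\operatorname{Hom}(\mathbf 1,U)\otimes\operatorname{Hom}(\mathbf 1,U)\to\operatorname{Hom}(\mathbf 1,U\otimes U)$$
is bijective. This means that $\operatorname{End}(P\otimes P)=E\otimes E$.

The symmetry of $P\otimes P$ is therefore a unit of $E\otimes E$, and conjugation by it exchanges the two factors. For a two-sided ideal $I\subset E$ we get $I\otimes E=E\otimes I$, so $I=0$ or $I=E$. Hence $E$ is a matrix algebra, and $P\cong t^{\oplus d}$ with $\operatorname{End}(t)=k$.

Finally, $t\otimes t^*$ is a summand of $U$, so it is trivial. As $\operatorname{Hom}(\mathbf 1,t\otimes t^*)=k$, it is isomorphic to $\mathbf 1$. $\Box$

**Theorem 4.1.** *A smooth theory of genus $g\geq2$ admits corners if and only if it is simple and its torus algebra is semisimple.*

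*Proof:* Write $Q_{ab}=(S^2;a^+,b^-)$.

Suppose first that $V$ is the restriction of a TQFT with corners $W$. Cutting the sphere along its equator and using (2.2) shows that $V$ is simple. Cutting $\mathbb T$ along $\mu$ and using (2.3) shows that $\mathcal A$ is the direct sum of the lines $W(i_a)W(Q_{aa})$. In $x(\mu)W(i_a)$, the torus carrying $x$ can be slid off the handle into $Q_{aa}\times I$, where it encircles a strand. So each of these lines is an ideal, and $\mathcal A$ is semisimple.

For the converse, form $\mathcal K$. Let $P$ be a sphere with at most three marks. Joining each mark to the corresponding mark of $P^*=-P$ by a tube gives an unmarked surface whose components have genus at most two. By Lemma 4.2, $P\otimes P^*$ is a summand of this surface, so it is trivial by Lemma 4.3. By Lemma 4.4, $P$ is a direct sum of invertible objects.

Every marked surface can be cut into spheres with at most three marks. By Lemma 4.2 again, every marked surface is a finite direct sum of invertible objects.

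An invertible object has endomorphism ring $k$. By (4.2), a nonzero morphism between invertible objects is then an isomorphism. So $\mathcal K$ is semisimple, and its simple objects are invertible. Let $\Lambda$ be the group of their isomorphism classes. The symmetry of $t\otimes t$ is a scalar $(-1)^{|t|}$, where $|\cdot|:\Lambda\to\mathbb Z/2$ is a homomorphism. In characteristic 2 we take it to be zero.

We now use the classification in [JS, §3]. It says that a symmetric monoidal groupoid with all objects invertible is determined by three pieces of data: its group of isomorphism classes, the automorphism group of its unit, and the symmetries of the objects $t\otimes t$. Thus $\mathcal K$ is equivalent to the category of finite dimensional $\Lambda$-graded spaces with symmetry $(-1)^{|t||t'|}$. Remembering only parity gives a linear symmetric monoidal functor from $\mathcal K$ to super vector spaces.

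Let $W$ be its composite with $\mathrm{Cob}(\mathcal L)\to\mathcal K$. By Lemma 4.3, $W$ restricts to $V$. By Lemmas 4.1 and 4.2, it satisfies (2.1).

It remains to check (2.2) and (2.3). The superdimension of $W(Q_{aa})$ is $Z(Q_{aa}\times S^1)=\epsilon(\beta_a^2)=1$, so this space is nonzero. Cutting $\mathbb T$ along $\mu$ gives
$$\sum_a\dim W(Q_{aa})=\dim\mathcal A=|\mathcal L|,$$
so each $W(Q_{aa})$ is a line. Cutting $Q_{aa}$ between its marks, and $S^2$ along its equator, gives
$$1=\sum_b\big(\dim W(Q_{ab})\big)^2,\qquad 1=\sum_a\big(\dim W(S^2;a^+)\big)^2.$$
These are equalities of integers. The first proves (2.3). The second singles out a label $0$ for which (2.2) holds. $\Box$

## 5. SOME CONSEQUENCES AND EXTENSIONS

Theorems 3.1 and 4.1 combine to give the following result.

**Theorem 5.1.** *A simple smooth theory of genus $g\geq\max(2,n^2-1)$, where $n=\dim V(\mathbb T)$, admits corners. In particular, every simple smooth TQFT over an algebraically closed field admits corners.*

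As a consequence, the dimensions of the state spaces satisfy a Verlinde formula in the integers, even in positive characteristic.

**Proposition 5.1.** *For a simple smooth TQFT there are real numbers $h_1,\dots,h_n\geq0$ such that $\dim V(\Sigma_j)=\sum_ih_i^{\,j-1}$ for $j\geq2$. In particular,*
$$\dim V(\Sigma_j)\leq\big(\dim V(\Sigma_2)\big)^{j-1}.$$

*Proof:* Let $N_a$ be the integer matrix whose $(c,b)$ entry is $\dim W(S^2;a^+,b^+,c^-)$, and put $H=\sum_aN_a^{\mathsf T}N_a$. By (2.1), the entries of $H$ are the dimensions for a torus with two marks of opposite signs. Cutting $\Sigma_j$ into a cycle of $j-1$ such tori gives $\dim V(\Sigma_j)=\operatorname{Tr}H^{j-1}$. Take for $h_i$ the eigenvalues of the positive semidefinite matrix $H$. $\Box$

**Proposition 5.2.** *The theory $W$ constructed in Theorem 4.1 is ungraded in characteristic 2. In characteristic zero, it is ungraded if and only if the integer $Z(P\times S^1)$ is nonnegative for every sphere $P$ with at most three marks.*

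*Proof:* The first statement holds by construction. For the second, Lemma 4.4 shows that $W(P)$ is purely even or purely odd, and its superdimension is $Z(P\times S^1)$. By (2.1), every other space is a sum of tensor products of these. $\Box$

**Corollary** (Gelca [G])**.** *The Kauffman bracket theory at $A=e^{i\pi/2r}$ admits ungraded corners, with labels $0,\dots,r-2$ and $S(a)=(-1)^a[a+1]/X$. Here $[m]$ is the quantized integer and $X=Z(S^3)^{-1}$.*

*Proof:* We use the standard facts from [L] and [BHMV]. The theory is simple. The solid tori with Jones-Wenzl idempotents along their cores form an orthonormal basis of $\mathcal A$. They are eigenvectors of the encircling operators $x(\mu)$, so each spans an ideal. Hence $\mathcal A$ is semisimple, and we may take these vectors as the $\beta_a$. Then $S(a)=\epsilon(\beta_a)$ is the value of the unknot labeled $a$. The numbers $Z(P\times S^1)$ are $0$ or $1$, so Proposition 5.2 applies. $\Box$

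**Remark.** In this example one can use unoriented tangles and drop the signs of the marks, as in [G]. The only new case occurs in Lemma 4.1, when the band joins a component to itself without respecting orientation. There the lemma is the usual fusion rule for two strands passing through a 0-framed surgery circle [L].

We next ask what remains true in genus one. Such a theory provides invariants of labeled links in closed 3-manifolds, but no space for $\Sigma_2$. Put
$$r(m)=\dim\operatorname{Hom}_{\mathcal K}(\mathbf 1,\Sigma_2^{\otimes m}).$$
Holes of genus at most one can be replaced by balls and labeled solid tori. So $r(m)$ is the rank of the matrix of invariants obtained by gluing two manifolds with labeled links along $m$ surfaces of genus two.

**Theorem 5.2.** *A simple smooth theory of genus one over $\mathbb C$ admits corners if and only if its torus algebra is semisimple and $r(m)\leq c^m$ for some constant $c$ and all $m$.*

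*Proof:* Suppose that $W$ exists. Semisimplicity follows as in Theorem 4.1, and $r(m)\leq(\dim W(\Sigma_2))^m$.

Conversely, call a disjoint union of $m$ spheres, each with at most three marks, a *monomial* of length $m$. For one such sphere $P$, Lemmas 4.2 and 4.3 show that $P\otimes P^*$ is either a summand of $\Sigma_2$ or trivial of bounded rank. So for a monomial $X$, the number $\dim\operatorname{End}(X)$ is at most exponential in the length.

If $\operatorname{Hom}(X,X')\neq0$, then (4.2) provides a nonzero $v:X'\to X$. The map $u\mapsto u\otimes v$ is injective, by (4.2) and the multiplicativity of traces. Hence
$$\dim\operatorname{Hom}(X,X')\leq\dim\operatorname{End}(X\otimes X').$$
Every object $Y$ is a summand of a sum of monomials. Therefore $\dim\operatorname{End}(Y^{\otimes m})$ is finite, and grows at most exponentially.

We show that $\operatorname{End}(Y)$ is semisimple by a known argument (compare [EP]). Otherwise, by (4.2), the last nonzero power of its radical contains an $f$ with $\operatorname{tr}f=1$ and $f^2=0$. For permutations $\pi,\pi'$ of the factors of $Y^{\otimes m}$ we then have
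$$\operatorname{tr}(\pi^{-1}\pi'f^{\otimes m})=\delta_{\pi\pi'}.$$
This gives $\dim\operatorname{End}(Y^{\otimes m})\geq m!$, a contradiction.

Thus $\mathcal K$ is a semisimple symmetric tensor category over $\mathbb C$, in which lengths of tensor powers grow at most exponentially. By Deligne's theorem [D], such a category has a linear symmetric monoidal functor to super vector spaces. We conclude as in Theorem 4.1. $\Box$

Finally, corners also exist in families, including families of mixed characteristic.

**Theorem 5.3.** *Let $R$ be a strictly Henselian local ring in which $2$ is invertible. Every smooth TQFT with values in $R$-modules and with $V(S^2)\cong R$ admits corners, with values in free super $R$-modules.*

*Proof:* The modules $V(\Sigma)$ have duals, so they are free of finite rank. Let $\bar k$ be the algebraic closure of the residue field. We use two facts from [M, I.4 and IV.1] about an $R$-algebra that is free of finite rank. If it is commutative and becomes semisimple over $\bar k$, it is a product of copies of $R$. If it becomes a matrix algebra over $\bar k$, it is a matrix algebra over $R$.

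By Theorem 3.1 and the first fact, $\mathcal A\cong R^n$. The elements $\epsilon(e_a)$ are units, so they have square roots. We can now define $\mathcal K$, and Lemmas 4.1–4.3 hold without change. Summands of trivial objects are trivial because $R$ is local. The argument with ideals in Lemma 4.4 applies to $E\otimes\bar k$, so that lemma holds by the second fact.

The use of (4.2) is replaced as follows. The signed count of marks defines a degree in $\mathbb Z^{\mathcal L}$, and there are no nonzero morphisms between objects of different degrees. A marked surface of degree zero is a summand of an unmarked one, obtained by joining its marks in pairs by tubes. Since $g=\infty$, it is trivial. Hence invertible objects of the same degree are isomorphic, and their endomorphism ring is $R$. The only square roots of $1$ in $R$ are $\pm1$. The rest of the proof of Theorem 4.1 now applies, with ranks in place of dimensions. $\Box$
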